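\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\ddc}{\frac{\overline{\partial}\partial}{2i\pi}}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Quillen metrics and a twist at infinity]
{Quillen metrics, branched coverings and a twist at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By twisting with the divisor at infinity, we obtain a short proof of
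Ma's formula for the Quillen metrics of a branched covering, and of its
equivariant version.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

Let $\eta$ be a holomorphic Hermitian vector bundle on a compact K\"ahler
manifold, and let $\lambda(\eta)$ be the line dual to the determinant of
its cohomology. Correcting the $L^2$-metric of $\lambda(\eta)$ by the
analytic torsion yields the Quillen metric \cite{Q85,BGS88c}. Direct
images give canonical isomorphisms between such lines, and one wants to
know their norms.

For an embedding, the answer is due to Bismut and Lebeau \cite{BL91}. It
is a main ingredient in the arithmetic Riemann-Roch theorem of Gillet and
Soul\'e \cite{GS92}, and Bismut \cite{B95} extended it to group actions.
For a submersion, the answer is due to Berthomieu and Bismut
\cite{BerB94}. In the algebraic setting, Burgos Gil, Freixas i Montplet
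and Li\c{t}canu \cite{BFL14} constructed analytic torsion classes for all
projective morphisms. Their theory is not used here.

In \cite{Ma24}, Ma treated a branched covering $\pi_W:W\to S$ of a compact
K\"ahler manifold, defined by a monic polynomial of degree $d$ in the total
space of a line bundle $L$. For a vector bundle $\xi$ on $S$, he computed
the norm of the canonical isomorphism $\sigma$ between
$\lambda(\pi_W^*\xi)$ and $\lambda(\pi_{W*}\pi_W^*\xi)$, as well as its
equivariant norm when the covering is cyclic
\cite[Theorems 3.2 and 4.1]{Ma24}. See \cite{Gom22} for related work on
involutions.

Ma embeds $W$ and $S$ in $\pi:V=\PP(L\oplus\C)\to S$, and applies the
Bismut-Lebeau formula to both embeddings, starting from the bundle
$\pi^*\xi$. The longest part of his argument is the proof that the
isomorphism so measured is $\sigma$
\cite[Propositions 2.1--2.6]{Ma24}. Indeed, all summands of
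$\pi_{W*}\mO_W$ but one are then seen only through connecting
homomorphisms to $R^1\pi_*$. He computes these homomorphisms by Serre
duality and \v{C}ech cocycles, compares them by an induction on a
triangular matrix, and passes through the non-reduced divisor $dS$ by
means of several diagrams of exact sequences.

In this paper, we start instead from $\pi^*\xi\otimes[(d-1)D]$, where $D$
is the divisor at infinity of $V$. Nothing changes near $W$ and $S$, but
all the higher direct images and connecting homomorphisms vanish, and
$\sigma$ is just the restriction to $W$ of polynomials of degree less than
$d$. None of the steps listed above is then needed. One integration by
parts removes the twist from the final formula, because the equation of
$W$ is monic.

The use of the two embeddings in $V$ is Ma's idea, and we quote the same
analytic results as he does, namely the embedding and anomaly formulas. No
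result of \cite{Ma24} is assumed. Twisting a resolution so as to kill
higher cohomology is a classical device, familiar from Cayley's method for
resultants \cite{GKZ94}. The integration by parts is an elementary case of
the commutativity of the $*$-product of Green currents \cite{GS90}.

Section \ref{s1} fixes the notation. Section \ref{s2} factors $\sigma$
through the twisted bundle. Section \ref{s3} gives the norm of $\sigma$
(Theorem \ref{t3}), and Section \ref{s4} its equivariant norm
(Theorem \ref{t4}).

\section{Branched coverings and the divisor at infinity}\label{s1}

Fix a compact K\"ahler manifold $S$, a holomorphic line bundle $L$ on $S$,
an integer $d\geq2$, and sections $\alpha_k\in H^0(S,L^k)$,
$1\leq k\leq d$. Let $\pi:V=\PP(L\oplus\C)\to S$ be the bundle of lines in
$L\oplus\C$. The compact K\"ahler manifold $V$ is the disjoint union of the
total space of $L$ and the divisor $D=\PP(L)$. We regard $S\subset V$ as
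the zero section. The tautological section $t$ of $\pi^*L$ is meromorphic
on $V$, with divisor $S-D$. Put
\begin{equation}\label{eq:F}
F=t^d+\sum_{k=1}^d\alpha_kt^{d-k},\qquad
W=\{F=0\}\subset V\setminus D,\qquad \pi_W=\pi|_W.
\end{equation}
We assume that the divisor $W$ is smooth, i.e., that $F$ vanishes
transversally. The meromorphic function $f=F/t^d=1+\sum_k\alpha_kt^{-k}$
satisfies
\begin{equation}\label{eq:f}
\dv(f)=W-dS,\qquad f|_D=1.
\end{equation}

For a divisor $Z$, we denote by $[Z]$ its line bundle and by $\tau_{[Z]}$
the canonical section. We identify $[W]$ with $[dS]$ by
$\tau_{[W]}=f\tau_{[S]}^d$. On $V\setminus D$, we identify $[S]$ with
$\pi^*L$ by $\tau_{[S]}=t$, and $[D]$ with $\C$ by $\tau_{[D]}=1$. In
particular, $[S]|_S=L$.

Let $\xi$ be a holomorphic vector bundle on $S$, and $\xi'=\pi_W^*\xi$.
The map $\pi_W$ is finite, so it has no higher direct images, and
\begin{equation}\label{eq:H}
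H^\bullet(S,\pi_{W*}\xi')\simeq H^\bullet(W,\xi').
\end{equation}
By Weierstrass division by $F$, restriction of polynomials is an
isomorphism
\begin{equation}\label{eq:poly}
\bigoplus_{k=0}^{d-1}L^{-k}\otimes\xi\simeq\pi_{W*}\xi',\qquad
(\gamma_k)\mapsto\sum_{k=0}^{d-1}\gamma_kt^k\Big|_W.
\end{equation}

\begin{defn}\label{d1}
For a holomorphic vector bundle $\eta$ on a compact complex manifold $X$,
put $\lambda(\eta)=\bigotimes_q(\det H^q(X,\eta))^{(-1)^{q+1}}$. We denote
by
\[
\sigma\in\lambda(\xi')\otimes\lambda^{-1}(\pi_{W*}\xi')
\]
the element defined by \eqref{eq:H}.
\end{defn}

As we only compute norms, we disregard signs in isomorphisms of
determinant lines.

\section{The canonical isomorphism of determinant lines}\label{s2}

If $Z\subset V$ is a smooth divisor and $\eta$ is a holomorphic vector
bundle on $V$, the long exact cohomology sequence of
\begin{equation}\label{eq:res}
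0\to\eta\otimes[-Z]\xrightarrow{\ \tau_{[Z]}\ }\eta\to\eta|_Z\to0
\end{equation}
defines a nonzero element \cite{KM76}
\[
s_Z(\eta)\in\lambda^{-1}(\eta|_Z)\otimes\lambda(\eta)
\otimes\lambda^{-1}(\eta\otimes[-Z]).
\]
We will apply this to the bundles
\begin{equation}\label{eq:E}
E=\pi^*\xi\otimes[(d-1)D],\qquad E_k=E\otimes[-kS]\quad(0\leq k\leq d).
\end{equation}
Since $D$ meets neither $W$ nor $S$, the identifications of Section
\ref{s1} give
\begin{equation}\label{eq:rest}
E|_W=\xi',\qquad E_k|_S=L^{-k}\otimes\xi,\qquad E\otimes[-W]=E_d.
\end{equation}

\begin{prop}\label{p2}
After contracting each line $\lambda(E_k)$ with its inverse, we have
\begin{equation}\label{eq:sigma}
\sigma=s_W(E)^{-1}\otimes\bigotimes_{k=0}^{d-1}s_S(E_k).
\end{equation}
\end{prop}

\begin{proof}
Let $U\subset S$ be open. A section of $E_k$ on $\pi^{-1}(U)$ is a section
of $\pi^*\xi$ with a zero of order at least $k$ along $S$ and a pole of
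order at most $d-1$ along $D$. It is thus a polynomial
$\sum_{j=k}^{d-1}\gamma_jt^j$, with
$\gamma_j\in H^0(U,L^{-j}\otimes\xi)$. On each fibre of $\pi$, the bundle
$E_k$ is a sum of line bundles of degree $d-1-k\geq-1$, so it has no higher
direct images. Therefore
\begin{equation}\label{eq:HE}
\bigoplus_{j=k}^{d-1}H^\bullet(S,L^{-j}\otimes\xi)\simeq H^\bullet(V,E_k),
\qquad\text{and in particular}\quad H^\bullet(V,E_d)=0.
\end{equation}

Under \eqref{eq:HE}, the maps $E_{k+1}\to E_k\to E_k|_S$ induce the
inclusion of the summands $j>k$ and the projection on the summand $j=k$.
Hence $\bigotimes_ks_S(E_k)$ is the isomorphism
$\lambda(\pi_{W*}\xi')\to\lambda(E)$ given by \eqref{eq:poly} and by
\eqref{eq:HE} for $k=0$. As $E\otimes[-W]=E_d$ has no cohomology,
$s_W(E)^{-1}$ is the isomorphism $\lambda(E)\to\lambda(\xi')$ given by
restriction to $W$. By \eqref{eq:poly}, their composition is $\sigma$.
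\end{proof}

\section{Comparison of the Quillen metrics}\label{s3}

A bar over a bundle indicates that it is equipped with its Hermitian
metric. For a characteristic class $Q$, we write $Q(\ov\eta)$ for the
Chern-Weil form and $Q(\eta)$ for its cohomology class. On line bundles,
$\td^{-1}$ is given by $\phi(x)=(1-e^{-x})/x$. Let $R$ be the additive
genus of Gillet and Soul\'e \cite{GS91}, defined in terms of the Riemann
zeta function by
\[
R(x)=\sum_{n\geq1,\ n\text{ odd}}
\Big(2\zeta'(-n)+\zeta(-n)\sum_{j=1}^n\frac1j\Big)\frac{x^n}{n!}.
\]

On a compact complex manifold $X$, let $P^X$ be the space of sums of smooth
$(p,p)$-forms. The sign $\equiv$ means equality of forms or currents modulo
the images of $\partial$ and $\ov\partial$. Equivalent currents have the
same integral against a closed element of $P^X$. The Poincar\'e-Lelong
formula reads
\begin{equation}\label{eq:PL}
\ddc\log\|\tau_{[Z]}\|^2=\delta_Z-c_1(\ov{[Z]}).
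\end{equation}

The Bott-Chern class of two metrics $h_0,h_1$ on $\eta$
\cite[\S1]{BGS88a} satisfies
\[
\ddc\wi Q(\eta,h_0,h_1)=Q(\eta,h_1)-Q(\eta,h_0).
\]
It commutes with restriction to submanifolds, and
\begin{equation}\label{eq:add}
\wi Q(\eta,h_0,h_2)\equiv\wi Q(\eta,h_0,h_1)+\wi Q(\eta,h_1,h_2).
\end{equation}
If $\eta$ is a line bundle and $x_k=c_1(\eta,h_k)$, the path
$h_0^{1-s}h_1^s$ gives the representative
\begin{equation}\label{eq:BC}
\wi Q(\eta,h_0,h_1)=\frac{Q(x_1)-Q(x_0)}{x_1-x_0}\,\log\frac{h_0}{h_1},
\end{equation}
where the quotient is a power series in $x_0,x_1$.

Fix any K\"ahler metric $h^{TV}$. For $Z=W$ or $S$, give $TZ$ and the
normal bundle $N_{Z/V}$ the induced metrics. Let $\wi{\td}(TZ,TV|_Z)$ be
the Bott-Chern class of $0\to TZ\to TV|_Z\to N_{Z/V}\to0$, with the sign
convention
\[
\ddc\wi{\td}(TZ,TV|_Z)=\td(\ov{TV})-\td(\ov{TZ})\td(\ov N_{Z/V}).
\]
Choose any metric $h^{[Z]}$ on $[Z]$ for which the derivative of
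$\tau_{[Z]}$ is an isometry $N_{Z/V}\to[Z]|_Z$, and any metric $h^\xi$ on
$\xi$. Duals, tensor products and pull-backs carry the induced metrics.
Thus $\ov{[W]}$ and $\ov{[dS]}$ are the same line bundle with two metrics.
We set $\ov L=\ov{[S]}|_S$, and give $\pi_{W*}\xi'$ the orthogonal sum
metric from \eqref{eq:poly}. All determinant lines carry their Quillen
metrics. These are the choices of \cite{Ma24}.

In addition, choose a metric on $[D]$ such that
\begin{equation}\label{eq:hD}
\|\tau_{[D]}\|=1\quad\text{on a neighbourhood of }W\cup S.
\end{equation}
The first two identifications in \eqref{eq:rest} are then isometries.

We use two analytic results, valid for every holomorphic Hermitian vector
bundle $\ov\eta$ on $V$. Put
\[
\beta=\wi{\ch}\big([-dS],h^{[-dS]},h^{[-W]}\big).
\]
The \emph{anomaly formula} \cite[Theorem 1.23]{BGS88c} compares the two
Quillen metrics on $\lambda(\eta\otimes[-W])=\lambda(\eta\otimes[-dS])$:
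\begin{equation}\label{eq:anom}
\log\frac{\|\ \|^2_{h^{[-W]}}}{\|\ \|^2_{h^{[-dS]}}}
=\int_V\td(\ov{TV})\ch(\ov\eta)\,\beta.
\end{equation}
The \emph{embedding formula} \cite[Theorem 0.1]{BL91} for the resolution
\eqref{eq:res} is
\begin{equation}\label{eq:BL}
\begin{split}
\log\|s_Z(\eta)\|^2={}&-\int_V\td(\ov{TV})\ch(\ov\eta)\,T_Z
+B_Z(\ov\eta|_Z)\\
&-\int_V\td(TV)R(TV)\ch(\eta)\big(1-\ch([-Z])\big).
\end{split}
\end{equation}
Here, for a Hermitian bundle $\ov\mu$ on $Z$,
\[
B_Z(\ov\mu)=\int_Z\td^{-1}(\ov N_{Z/V})\wi{\td}(TZ,TV|_Z)\ch(\ov\mu)
+\int_Z\td(TZ)R(TZ)\ch(\mu),
\]
and $T_Z$ is the Bott-Chern current of the complex $[-Z]\to\mO_V$. By
\cite[Remark 3.5 and Theorem 3.17]{BGS90}, we can take
\begin{equation}\label{eq:TZ}
T_Z=\td^{-1}(\ov{[Z]})\log\|\tau_{[Z]}\|^2.
\end{equation}

We define $T_{dS}$ by \eqref{eq:TZ} too, with
$\tau_{[dS]}=\tau_{[S]}^d$. Ma's current is
\begin{equation}\label{eq:T}
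\mT_{S,W}=T_W-T_{dS}-\beta.
\end{equation}
The next lemma shows that it does not detect the twist in \eqref{eq:E}.

\begin{lemma}\label{l3}
We have $\mT_{S,W}|_D\equiv0$, and for every closed $\omega\in P^V$,
\begin{equation}\label{eq:twist}
\int_V\omega\,c_1(\ov{[D]})\,\mT_{S,W}=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $f|_D=1$, the sections $\tau_{[W]}$ and $\tau_{[S]}^d$ define the same
trivialization of $[dS]|_D$. Let $h$ be the corresponding trivial metric on
$[-dS]|_D$. By \eqref{eq:BC},
\[
T_W|_D=\wi{\ch}\big([-dS]|_D,h,h^{[-W]}\big),\qquad
T_{dS}|_D=\wi{\ch}\big([-dS]|_D,h,h^{[-dS]}\big).
\]
So $\mT_{S,W}|_D\equiv0$ by \eqref{eq:add}.

On $\Omega=V\setminus(W\cup S)$, the current $\mT_{S,W}$ is smooth, and by
\eqref{eq:PL},
\[
\ddc\mT_{S,W}=\big(\ch(\ov{[-W]})-1\big)-\big(\ch(\ov{[-dS]})-1\big)
-\ddc\beta=0.
\]
By \eqref{eq:hD}, $\log\|\tau_{[D]}\|^2$ has compact support in $\Omega$.
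Thus \eqref{eq:PL} gives
\[
\int_V\omega\,c_1(\ov{[D]})\,\mT_{S,W}
=\int_D\omega\,\mT_{S,W}
-\int_\Omega\log\|\tau_{[D]}\|^2\,\omega\,\ddc\mT_{S,W}=0.\qedhere
\]
\end{proof}

\begin{thm}[{Ma \cite[Theorem 3.2]{Ma24}}]\label{t3}
The Quillen norm of $\sigma$ is given by
\begin{equation}\label{eq:main}
\begin{split}
\log\|\sigma\|^2={}&\int_V\td(\ov{TV})\,\pi^*\!\ch(\ov\xi)\,\mT_{S,W}\\
&-\int_W\td^{-1}(\ov N_{W/V})\,\wi{\td}(TW,TV|_W)\ch(\ov{\xi'})\\
&+\int_S\Big(\frac{1-e^{-dx}}{x}\Big)(\ov L)\,
\wi{\td}(TS,TV|_S)\ch(\ov\xi)\\
&+\int_S\td(TS)R(TS)\ch(\pi_{W*}\mO_W)\ch(\xi)\\
&-\int_W\td(TW)R(TW)\ch(\xi').
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Take norms in \eqref{eq:sigma}. The only line which occurs with two
different metrics is $\lambda(E_d)$. By \eqref{eq:anom},
\begin{equation}\label{eq:norms}
\log\|\sigma\|^2=-\log\|s_W(E)\|^2+\sum_{k=0}^{d-1}\log\|s_S(E_k)\|^2
-\int_V\td(\ov{TV})\ch(\ov E)\,\beta.
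\end{equation}
Insert \eqref{eq:BL}. The integrals containing $R(TV)$ cancel, since
\[
\sum_{k=0}^{d-1}\ch(E_k)\big(1-\ch([-S])\big)=\ch(E)-\ch(E_d)
=\ch(E)\big(1-\ch([-W])\big).
\]
The identity
\begin{equation}\label{eq:geom}
\sum_{k=0}^{d-1}e^{-kx}\phi(x)=\frac{1-e^{-dx}}{x}=d\cdot\phi(dx)
\end{equation}
shows that $\sum_k\ch(\ov E_k)\,T_S=\ch(\ov E)\,T_{dS}$. Using
\eqref{eq:rest}, we get
\[
\log\|\sigma\|^2=\int_V\td(\ov{TV})\ch(\ov E)\,\mT_{S,W}
-B_W(\ov{\xi'})+B_S(\ov{\pi_{W*}\xi'}).
\]
Now $\ch(\ov E)=\pi^*\!\ch(\ov\xi)\exp\big((d-1)c_1(\ov{[D]})\big)$, and by
Lemma \ref{l3} the exponential can be replaced by $1$ in the integral. This
gives the first term of \eqref{eq:main}. By \eqref{eq:geom} and
$\ov N_{S/V}=\ov L$, the terms $-B_W$ and $B_S$ give the other four.
\end{proof}

\begin{rem}\label{r3}
In the arXiv text of \cite[Theorem 3.2]{Ma24}, the factor
$\pi^*\!\ch(\ov\xi)$ is missing from the first integral. This is a
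misprint, as the factor is present in the Bott-Chern currents of the proof
given there. It cannot be dropped. If $S$ is a point, $\ov L=\C$, and
$t_1,\dots,t_d$ are the roots of $F$, then the last four terms of
\eqref{eq:main} vanish, while the Vandermonde determinant gives
$\log\|\sigma\|^2=-\rk(\xi)\sum_{j<k}\log|t_j-t_k|^2$.
\end{rem}

\section{Comparison of the equivariant Quillen metrics}\label{s4}

Assume now that $F=t^d+\alpha_d$. Let the generator of $G=\Z/d\Z$ act on
$L$ by $e^{2i\pi/d}$, and trivially on $\xi$. Then $G$ acts on $V$ and
preserves the divisors $S,W,D$. We let it act on their line bundles so that
the canonical sections are invariant. As $f$ is invariant, all the
identifications of Sections \ref{s1} and \ref{s2} are equivariant. We take
the metrics of Section \ref{s3} to be $G$-invariant; note that averaging
preserves \eqref{eq:hD}.

For each character $\chi$ of $G$, the $\chi$-isotypic part of the Dolbeault
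complex defines a line $\lambda_\chi$ with a Quillen metric. As in
\cite[\S2]{B95}, put $\lambda_G=\bigoplus_\chi\lambda_\chi$, and for a
family $s=(s_\chi)$ of nonzero elements,
\[
\log\|s\|^2(g)=\sum_\chi\chi(g)\log\|s_\chi\|^2.
\]
Duals and tensor products are taken for each $\chi$ separately. Let
$\sigma_G\in\lambda_G(\xi')\otimes\lambda_G^{-1}(\pi_{W*}\xi')$ be defined
by \eqref{eq:H}. We write $\td_g,\ch_g,R_g$ for the equivariant genera of
\cite{B95}, which live on the fixed point set of $g$. They reduce to
$\td,\ch,R$ on a bundle where $g$ acts trivially.

By \cite[Theorems 2.5 and 0.1]{B95}, formulas \eqref{eq:anom} and
\eqref{eq:BL} hold for $\log\|\ \|^2(g)$ after the following changes. The
integrals are taken over the fixed point sets $V^g$ and $Z^g$, all genera
and Bott-Chern classes get the index $g$, and $T_Z$ is replaced by the
current $T_{Z,g}$ on $V^g$ of \cite[\S6]{B95}. We denote by $B_{Z,g}$ the
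resulting version of $B_Z$.

On a component $C$ of $V^g$, we have
\begin{equation}\label{eq:Tg}
T_{Z,g}\equiv\td^{-1}(\ov{[Z]})\log\|\tau_{[Z]}|_C\|^2
\ \text{ if }C\not\subset Z,\qquad
T_{Z,g}=0\ \text{ if }C\subset Z.
\end{equation}
Indeed, $T_{Z,g}$ is defined by a Mellin transform in $u$ of
$\theta_u-\theta_\infty$, where $\theta_u$ is a superconnection form of the
complex $[-Z]|_C\to\mO_C$ with differential $\sqrt u\,\tau_{[Z]}|_C$, and
$\theta_\infty$ is its limit. If $C\not\subset Z$, then $g$ acts trivially
on this complex, so we recover the current \eqref{eq:TZ} of the divisor
$Z\cap C$ in $C$. If $C\subset Z$, then $\theta_u$ does not depend on $u$.

Fix $g\neq0$. Then $V^g=S\sqcup D$, and $W^g$ is
$\Sigma=\{\alpha_d=0\}\subset S$. Since $d\geq2$, the derivatives of $F$
and $\alpha_d$ agree along $\Sigma$, so $\alpha_d$ vanishes transversally.
The eigenbundles of $g$ give holomorphic orthogonal splittings
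\[
TV|_S=TS\oplus N_{S/V},\qquad TW|_\Sigma=T\Sigma\oplus N_{S/V}|_\Sigma.
\]
Hence $\ov N_{W/V}|_\Sigma=\ov N_{\Sigma/S}$, with trivial action of $g$,
and
\begin{equation}\label{eq:split}
\begin{gathered}
\td_g(\ov{TV})|_S=\td(\ov{TS})\td_g(\ov N_{S/V}),\qquad
\wi{\td}_g(TS,TV|_S)\equiv0,\\
\wi{\td}_g(TW|_\Sigma,TV|_\Sigma)\equiv
\td_g(\ov N_{S/V})\,\wi{\td}(T\Sigma,TS|_\Sigma).
\end{gathered}
\end{equation}

To write the result in Ma's form, we need to know how \eqref{eq:TZ} depends
on the metric. The following identity also appears in \cite{Ma24}. We
derive it from \eqref{eq:BC}.

\begin{lemma}\label{l4}
Let $Z$ be an effective divisor on a compact complex manifold, and let
$T_Z^0,T_Z^1$ be the currents \eqref{eq:TZ} for two metrics $h_0,h_1$ on
$[Z]$. Then
\[
T_Z^1-T_Z^0-\wi{\ch}\big([-Z],h_0^{-1},h_1^{-1}\big)
\equiv\wi{\td^{-1}}([Z],h_0,h_1)\,\delta_Z.
\]
\end{lemma}

\begin{proof}
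Put $x_k=c_1([Z],h_k)$, $u_k=\log\|\tau_{[Z]}\|^2_{h_k}$ and
$\wi\phi=\wi{\td^{-1}}([Z],h_0,h_1)$. By \eqref{eq:BC},
\[
\wi{\ch}\big([-Z],h_0^{-1},h_1^{-1}\big)
=\frac{x_1\phi(x_1)-x_0\phi(x_0)}{x_1-x_0}(u_1-u_0)
=\phi(x_1)(u_1-u_0)-x_0\wi\phi.
\]
As $T_Z^k=\phi(x_k)u_k$, the left-hand side in the lemma equals
\[
u_0\,\ddc\wi\phi+x_0\wi\phi\equiv\Big(\ddc u_0+x_0\Big)\wi\phi
=\wi\phi\,\delta_Z.\qedhere
\]
\end{proof}

\begin{thm}[{Ma \cite[Theorem 4.1]{Ma24}}]\label{t4}
For $g\in G$, $g\neq0$, we have
\begin{equation}\label{eq:maing}
\begin{split}
&\log\|\sigma_G\|^2(g)\\
&\quad=\int_S\td(\ov{TS})\td_g(\ov N_{S/V})\td^{-1}(\ov{[dS]})
\ch(\ov\xi)\log\|\alpha_d\|^2_{h^{[dS]}}\\
&\qquad-\int_\Sigma\td^{-1}(\ov N_{W/V})\td_g(\ov N_{S/V})\,
\wi{\td}(T\Sigma,TS|_\Sigma)\ch(\ov\xi)\\
&\qquad+\int_\Sigma\td(\ov{TS})\td_g(\ov N_{S/V})\,
\wi{\td^{-1}}\big(N_{W/V},h^{[dS]},h^{N_{W/V}}\big)\ch(\ov\xi)\\
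&\qquad+\int_S\td(TS)R(TS)\ch(\xi)\ch_g(\pi_{W*}\mO_W)\\
&\qquad-\int_\Sigma\td_g(TW)R_g(TW)\ch(\xi).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
All the maps in the proof of Proposition \ref{p2} commute with $G$. So
\eqref{eq:sigma} holds for each character, and the equivariant form of
\eqref{eq:norms} follows. As $g$ acts trivially on $[dS]|_{V^g}$, its last
term is $-\int_{V^g}\td_g(\ov{TV})\ch_g(\ov E)\beta$. Insert the
equivariant embedding formula. The integrals containing $R_g(TV)$ cancel by
the same telescoping sum as before.

On $D$, the element $g$ acts trivially on $[S]$. By \eqref{eq:Tg} and
\eqref{eq:geom}, the remaining integrals over $D$ add up to
$\int_D\td_g(\ov{TV})\ch_g(\ov E)\,\mT_{S,W}$, which is zero by Lemma
\ref{l3}. On $S$, we have $\ov E|_S=\ov\xi$, $\tau_{[W]}|_S=\alpha_d$ and
$T_{S,g}=0$. Therefore
\[
\begin{split}
\log\|\sigma_G\|^2(g)={}&\int_S\td_g(\ov{TV})\ch(\ov\xi)
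\Big(\td^{-1}(\ov{[W]})\log\|\alpha_d\|^2_{h^{[W]}}-\beta\Big)\\
&-B_{W,g}(\ov{\xi'})+B_{S,g}(\ov{\pi_{W*}\xi'}).
\end{split}
\]
Apply Lemma \ref{l4} to $\Sigma\subset S$, with $h_0=h^{[dS]}|_S$ and
$h_1=h^{[W]}|_S$, and use \eqref{eq:split}. The integral over $S$ becomes
the sum of the first and third terms of \eqref{eq:maing}. By
\eqref{eq:split} again, $-B_{W,g}$ is the sum of the second and fifth
terms, and $B_{S,g}$ is the fourth.
\end{proof}

\begin{rem}\label{r4}
Theorem \ref{t3} was proved for every allowed choice of $h^{[W]}$ and
$h^{[S]}$, so we did not need to know that the class of $\mT_{S,W}$ is
independent of this choice. That fact follows from \eqref{eq:add} and Lemma
\ref{l4} for $Z=W$ and $Z=dS$. Indeed, two allowed metrics agree along $Z$,
so the form $\wi\phi$ vanishes there by \eqref{eq:BC}.
\end{rem}

\end{document}
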